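\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IB}{{\mathbb B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[On quasisymmetry in broad domains]{On quasisymmetry of quasiconformal mappings in broad domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Broad domain, internal metric, quasiconformal mapping, quasisymmetry, weak quasisymmetry.}

\begin{abstract}
Let $f$ be a quasiconformal mapping of a broad domain $D\subset\IR^n$, and let $A\subset D$ be arcwise connected. Huang, Ponnusamy, Rasila and Wang proved that if $f|_A$ is weakly quasisymmetric in the internal metrics, then it is quasisymmetric, quantitatively. We give a short, self-contained proof of their theorem. A single volume estimate controls the distortion of both $f|_A$ and its inverse, and it yields an explicit distortion function of power type.
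\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

Quasisymmetry was first studied on the real line by Beurling and Ahlfors \cite{BA}. Tukia and V\"ais\"al\"a \cite{TV} carried it over to metric spaces, together with a weak variant which is usually easier to verify. Whether the weak condition implies the full one depends on the spaces involved. This paper concerns the form of this question which comes from the following result of Heinonen. The terminology is explained in Section~\ref{sec-2}.

\begin{Thm}[{\cite[Theorem 6.1]{JH}}]\label{ThmA}
Let $f:D\to D'$ be a $K$-quasiconformal mapping between bounded domains in $\IR^n$, with $D$ $\varphi$-broad, and let $x_0\in A\subset D$. Assume that $f(A)$ is $b$-$LLC_2$ with respect to $\delta_{D'}$ in $D'$. Then $f|_A$ is weakly $H$-quasisymmetric in the metrics $\delta_D$ and $\delta_{D'}$, where $H$ depends only on
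\[
\omega=\Big(n,K,b,\varphi,\frac{\delta_D(A)}{d_D(x_0)},
\frac{\delta_{D'}(f(A))}{d_{D'}(f(x_0))}\Big).
\]
\end{Thm}

Heinonen asked whether $f|_A$ is in fact quasisymmetric. The standard criterion for such a conclusion is due to V\"ais\"al\"a. It is stated for homogeneously totally bounded, that is, doubling, metric spaces.

\begin{Thm}[{\cite{Vai0}; see also \cite[Theorem 10.19]{Hei}}]\label{ThmB}
A weakly quasisymmetric embedding of an arcwise connected doubling space into a doubling space is quasisymmetric, quantitatively.
\end{Thm}

The obstacle to applying Theorem~\ref{ThmB} is that $(D',\delta_{D'})$ need not be doubling. Huang, Ponnusamy, Rasila and Wang \cite[Theorem 1]{HPRW} overcame this for arcwise connected sets. Our purpose is to give a short proof of their theorem, which we state with an explicit distortion function.

\begin{thm}\label{thm1}
Let $f:D\to D'$ be a $K$-quasiconformal mapping between domains in $\IR^n$, with $D$ $\varphi$-broad. Assume that $A\subset D$ is arcwise connected and that $f|_A$ is weakly $H$-quasisymmetric in the metrics $\delta_D$ and $\delta_{D'}$. Then $f|_A$ is $\eta$-quasisymmetric in these metrics, with
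\[
\eta(t)=2M\max\{t^{p},t^{1/p}\},\qquad p=\log_2M,
\]
where the constant $M>2$, given in \eqref{const}, depends only on $n$, $K$, $H$ and $\varphi$.
\end{thm}

Combining this with Theorem~\ref{ThmA}, we recover the answer to Heinonen's question obtained in \cite{HPRW}.

\begin{cor}
If the set $A$ in Theorem~\ref{ThmA} is arcwise connected, then $f|_A$ is $\eta$-quasisymmetric in the metrics $\delta_D$ and $\delta_{D'}$, with $\eta$ depending only on $\omega$.
\end{cor}

The proof in \cite{HPRW}, which is the only earlier one known to us, treats large and small ratios of distances by different constructions. It contains four separate modulus arguments, and it needs the modulus of a spherical ring and decompositions of curve families. The simplification here comes from a symmetry. If weak quasisymmetry is relaxed by a constant factor, then it becomes a condition which $f|_A$ and its inverse both satisfy. Hence one construction bounds the distortion of both mappings, and the bound for the inverse is exactly what makes $\eta(t)$ tend to $0$ with $t$. Only one modulus estimate remains, and it comes from a test function which is a multiple of a characteristic function. We use neither Theorem~\ref{ThmB} nor any lemma of \cite{HPRW}.

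\begin{rem}
The ingredients of the proof have the following sources.
\begin{enumerate}
\item Points whose distances from a base point grow geometrically have separated images under a weakly quasisymmetric mapping. This is the device behind Theorem~\ref{ThmB}; see \cite{TV,Vai0,Hei}. We use arcs in place of points. Recently, Luo, Rasila, Yang and Zhou \cite[Proposition 3.9]{LRYZ} applied the device to inverses of weakly quasisymmetric mappings in quasiconvex spaces.
\item The idea of turning lower bounds for moduli into lower bounds for the volumes of disjoint subsets of $D'$ occurs in \cite[Lemma 2]{HPRW}, where it handles small ratios. For the identity mapping, our Lemma~\ref{lem1} is a variant of V\"ais\"al\"a's result that a broad domain is doubling in its internal metric \cite[Section 2]{Vai0}.
\item The final iteration is standard. It is known from \cite[Section 3]{TV} that quasisymmetric mappings of connected spaces have distortion functions of power type.
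\end{enumerate}
\end{rem}

Section~\ref{sec-2} contains the definitions, and Section~\ref{sec-3} contains the proof of Theorem~\ref{thm1}.

\section{Preliminaries}\label{sec-2}

\subsection{Notation}
The letters $D$, $D'$ and $G$ stand for domains in $\IR^n$, $n\ge2$, and $d_G(x)$ is the distance from $x$ to $\partial G$. We write $\IB(x,r)$ and $\overline{\IB}(x,r)$ for open and closed Euclidean balls, $\diam$ for Euclidean diameter and $\ell$ for Euclidean length. Lebesgue measure is denoted by $m$, and $\Omega_n=m(\IB(0,1))$.

\subsection{Moduli of families of curves}
A Borel function $\rho:\IR^n\to[0,\infty]$ is \emph{admissible} for a curve family $\Gamma$ if $\int_\gamma\rho\,ds\ge1$ for each locally rectifiable $\gamma\in\Gamma$. The \emph{modulus} $\Mod(\Gamma)$ is the infimum of $\int\rho^n\,dm$ over all admissible $\rho$. When $\Gamma$ consists of the curves joining $E$ to $F$ in $G$, we write $\Mod(E,F;G)$. A homeomorphism $g$ of $D$ onto $G$ is \emph{$K$-quasiconformal}, where $K\ge1$, if
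\[
K^{-1}\Mod(\Gamma)\le\Mod(g(\Gamma))\le K\Mod(\Gamma)
\]
for every curve family $\Gamma$ in $D$; see \cite{Vai}.

\subsection{Internal metric, broad domains and quasisymmetric mappings}
The \emph{internal distance} $\delta_G(u,v)$ is the infimum of the diameters of the rectifiable arcs joining $u$ to $v$ in $G$. For subsets of $G$, we denote the corresponding distance by $\delta_G(E,F)$ and the corresponding diameter by $\delta_G(E)$. If $u$ and $v$ lie on a curve $\gamma$ in $G$, rectifiable or not, then
\begin{equation}\label{basic}
|u-v|\le\delta_G(u,v)\le\diam\gamma\le\ell(\gamma).
\end{equation}
For the middle inequality, note that every sufficiently small neighborhood of $\gamma$ lies in $G$ and contains a polygonal arc from $u$ to $v$. The metric $\delta_G$ agrees with the Euclidean metric on every ball in $G$, so it induces the usual topology.

\begin{defn}
Let $\varphi$ be a decreasing homeomorphism of $(0,\infty)$ onto itself. The domain $D$ is \emph{$\varphi$-broad} if $\Mod(E,F;D)\ge\varphi(t)$ whenever $t>0$ and $E,F\subset D$ are disjoint continua with
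\[
\delta_D(E,F)\le t\min\{\diam E,\diam F\}.
\]
\end{defn}

\begin{defn}
Let $h:(X,d)\to(X',d')$ be an embedding, and let $\eta$ be a homeomorphism of $[0,\infty)$ onto itself. Then $h$ is \emph{$\eta$-quasisymmetric} if, for all $a,x,y\in X$ and $t>0$,
\[
d(a,x)\le t\,d(a,y)\quad\Longrightarrow\quad
d'(h(a),h(x))\le\eta(t)\,d'(h(a),h(y)).
\]
It is \emph{weakly $H$-quasisymmetric}, where $H\ge1$, if this holds for $t=1$ with $H$ in place of $\eta(1)$.
\end{defn}

The last notion occurs only in Theorem~\ref{ThmA}. A set $E\subset G$ is \emph{$b$-$LLC_2$ with respect to $\delta_G$ in $G$} if, for all $x\in E$ and $r>0$, any two points of $E$ outside the closed $\delta_G$-ball of radius $br$ about $x$ can be joined in $G$ outside the concentric closed ball of radius $r$.

\section{Separated arcs and quasisymmetry}\label{sec-3}

We derive Theorem~\ref{thm1} from two lemmas. The first bounds the length of a chain of arcs whose images are separated and lie in a given ball. It is the only place where moduli are used.

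\begin{lem}\label{lem1}
Let $D$ be $\varphi$-broad, let $g:D\to G$ be $K$-quasiconformal, and let $\tau,\varepsilon,R>0$. Suppose that $E_0,\dots,E_N$ are arcs in $D$ such that
\begin{enumerate}
\item[{\rm (i)}] $\delta_D(E_i,E_{i+1})\le\tau\min\{\diam E_i,\diam E_{i+1}\}$ for $0\le i<N$;
\item[{\rm (ii)}] $\delta_G(g(E_i),g(E_j))\ge\varepsilon$ for $i\ne j$;
\item[{\rm (iii)}] all the sets $g(E_i)$ lie in one ball $\overline{\IB}(c,R)$.
\end{enumerate}
Then $N\varphi(\tau)\le K\Omega_n(1+2R/\varepsilon)^n$.
\end{lem}

\begin{proof}
The open sets
\[
U_i=\{z\in G:\ \delta_G(z,g(E_i))<\varepsilon/2\}
\]
are pairwise disjoint by (ii), and they lie in $\IB(c,R+\varepsilon/2)$ by (iii) and \eqref{basic}. Let $0\le i<N$. A curve in $G$ from $g(E_i)$ to $g(E_{i+1})$ must leave $U_i$, and by \eqref{basic} it has length at least $\varepsilon/2$ before it first does so. Thus $(2/\varepsilon)\chi_{U_i}$ is admissible for these curves. The arcs $E_i$ and $E_{i+1}$ are disjoint by (ii), so (i) gives
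\[
\varphi(\tau)\le\Mod(E_i,E_{i+1};D)\le K\Mod(g(E_i),g(E_{i+1});G)
\le K(2/\varepsilon)^n\,m(U_i).
\]
Now sum over $i$ and use $\sum_i m(U_i)\le\Omega_n(R+\varepsilon/2)^n$.
\end{proof}

From now on, the hypotheses of Theorem~\ref{thm1} are in force. We put
\begin{equation}\label{const}
L=H+2,\quad \tau=4L^3,\quad
N=\Big\lfloor\frac{K\Omega_n(1+\tau)^n}{\varphi(\tau)}\Big\rfloor+1,\quad
M=L^{2N+3}.
\end{equation}
The set $A$ carries two metrics,
\[
\delta(u,v)=\delta_D(u,v)\quad\text{and}\quad
\delta'(u,v)=\delta_{D'}(f(u),f(v)),
\]
and both induce its usual topology. We let $(d,d_*)$ denote \emph{either} of the ordered pairs $(\delta,\delta')$ and $(\delta',\delta)$. In both cases, for all $u,v,w\in A$,
\begin{equation}\label{weak}
(L-1)\,d(u,v)\le d(u,w)\quad\Longrightarrow\quad d_*(u,v)\le L\,d_*(u,w).
\end{equation}
For $d=\delta$, this is immediate from weak quasisymmetry. For $d=\delta'$ and $u\ne v$, the hypothesis gives $\delta'(u,w)>H\delta'(u,v)$, and then weak quasisymmetry forces $\delta(u,w)>\delta(u,v)$.

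\begin{lem}\label{lem2}
If $a,x,y\in A$ and $d_*(a,x)\le2d_*(a,y)$, then $d(a,x)\le Md(a,y)$.
\end{lem}

\begin{proof}
We may assume that $y\ne a$. Write $r=d(a,y)$ and $s=d_*(a,y)$, and suppose that $d(a,x)>L^{2N+3}r$. We shall find arcs which contradict Lemma~\ref{lem1}.

Join $a$ to $x$ by an arc in $A$. For $0\le i\le N$, let $v_i$ be its first point at $d$-distance $L^{2i+2}r$ from $a$, and let $u_i$ be its last point before $v_i$ at $d$-distance $L^{2i+1}r$ from $a$. On the subarc $E_i$ from $u_i$ to $v_i$ we have
\[
L^{2i+1}r\le d(a,\cdot)\le L^{2i+2}r.
\]
Every $u\in E_0\cup\dots\cup E_N$ satisfies $Ld(a,y)\le d(a,u)\le d(a,x)/L$. Two applications of \eqref{weak} therefore give
\begin{equation}\label{ball}
s/L\le d_*(a,u)\le 2Ls.
\end{equation}
If, in addition, $v\in A$ and $d(a,v)\ge Ld(a,u)$, then $d(u,v)\ge(L-1)d(u,a)$ by the triangle inequality. Hence \eqref{weak} and \eqref{ball} yield
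\begin{equation}\label{sep}
d_*(u,v)\ge d_*(u,a)/L\ge s/L^2.
\end{equation}
In particular, \eqref{sep} holds for $u\in E_i$ and $v\in E_j$ with $i<j$, and also for $(u,v)=(u_i,v_i)$.

We next check that, for $0\le i<N$,
\begin{equation}\label{rel}
\delta(u_i,u_{i+1})\le\tau\min\{\delta(u_i,v_i),\delta(u_{i+1},v_{i+1})\}.
\end{equation}
If $\delta=d_*$, then the left side is at most $4Ls$ by \eqref{ball}, and the minimum is at least $s/L^2$ by \eqref{sep}. If $\delta=d$, then the left side is at most $(1+L^2)L^{2i+1}r$, and the minimum is at least $(L-1)L^{2i+1}r$. Since $\tau=4L^3$, this proves \eqref{rel} in both cases.

Let $g:D\to G$ be the identity mapping of $D$ if $d_*=\delta$, and let it be $f$ if $d_*=\delta'$. Then $g$ is $K$-quasiconformal and $d_*(u,v)=\delta_G(g(u),g(v))$. In Lemma~\ref{lem1}, condition (i) follows from \eqref{rel} and \eqref{basic}. Condition (ii) holds with $\varepsilon=s/L^2$ by \eqref{sep}. Condition (iii) holds with $c=g(a)$ and $R=2Ls$ by \eqref{ball} and \eqref{basic}. As $2R/\varepsilon=\tau$, we obtain
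\[
N\varphi(\tau)\le K\Omega_n(1+\tau)^n,
\]
contrary to the choice of $N$.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}
For $a,x,y\in A$ and every integer $k\ge1$, we have
\begin{equation}\label{iter}
d_*(a,x)\le2^kd_*(a,y)\quad\Longrightarrow\quad d(a,x)\le M^kd(a,y).
\end{equation}
The case $k=1$ is Lemma~\ref{lem2}. For $k>1$, the connectedness of $A$ provides a point $z\in A$ with $d_*(a,z)=d_*(a,x)/2$. Then $d(a,x)\le Md(a,z)$ by Lemma~\ref{lem2}, and $d(a,z)\le M^{k-1}d(a,y)$ by induction.

Now let $x,y\in A\setminus\{a\}$, and set
\[
t=\frac{\delta(a,x)}{\delta(a,y)},\qquad t'=\frac{\delta'(a,x)}{\delta'(a,y)}.
\]
It suffices to prove that $t'\le\eta(t)$. We apply \eqref{iter} twice, each time with the least possible $k$: first with $d_*=\delta$, and then with $d_*=\delta'$ and with $x$ and $y$ interchanged. Since $M=2^p$, this gives
\[
t'\le M\max\{1,t\}^p\quad\text{and}\quad 1/t\le M\max\{1,1/t'\}^p.
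\]
If $t\ge1/M$, then $1\le2t^{1/p}$, so the first inequality gives $t'\le\eta(t)$. If $t<1/M$, then the second inequality forces $t'<1$ and $(t')^p\le Mt$, so that $t'\le2t^{1/p}\le\eta(t)$. This proves the theorem. \qed

\end{document}
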